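# Polynomially many steps suffice to relate the cut distance and the weak* topology for graphons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doležal, Grebík, Hladký, Rocha and Rozhoň proved that a sequence of graphons is Cauchy in the cut distance exactly when its versions have the same weak* limit points and weak* accumulation points. We prove a finite-dimensional form of this theorem with a polynomial bound. If the two sets contain the same step graphons with at most $q$ steps, then the sequence is Cauchy up to an error $O(q^{-1/19})$. Arguments through weak regular partitions cannot give an error below order $(\log q)^{-1/2}$.

More generally, two graphons whose sets of $q$-way cuts are $\eta$-close have cut distance $O(q^{-1/19}+(\log(1/\eta))^{-1/2})$. The second term is optimal, and the first cannot be made $o(1/q)$.

## 1. Introduction

Let $(\Omega,\nu)$ be the unit interval with the Lebesgue measure. A *graphon* is a symmetric measurable function $W:\Omega^2\to[0,1]$. Its *versions* are the graphons $W^\varphi(x,y)=W(\varphi(x),\varphi(y))$, where $\varphi$ is a measure preserving bijection. The *cut norm* and the *cut distance* are
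$$\|Z\|_\square=\sup_{S,S'\subseteq\Omega}\Big|\int_{S\times S'}Z\Big|,\qquad \delta_\square(U,W)=\inf_\varphi\|U-W^\varphi\|_\square .$$

Given a sequence of graphons $\Gamma=(\Gamma_1,\Gamma_2,\dots)$, consider all sequences obtained by replacing each term by one of its versions. Let $\mathbf{LIM}(\Gamma)$ be the set of their weak* limits and $\mathbf{ACC}(\Gamma)$ the set of their weak* accumulation points. Our starting point is the main result of Doležal, Grebík, Hladký, Rocha and Rozhoň.

**Theorem 1.1** ([6, Theorem 3.5]). *A sequence $\Gamma$ is Cauchy in $\delta_\square$ if and only if $\mathbf{LIM}(\Gamma)=\mathbf{ACC}(\Gamma)$.*

The second condition compares two subsets of an infinite-dimensional space. We ask what survives when they are compared only on step graphons with few steps.

### 1.1. Overview of the results

Put $\operatorname{osc}(\Gamma)=\limsup_{i,j\to\infty}\delta_\square(\Gamma_i,\Gamma_j)$.

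**Theorem 1.2.** *There are an absolute constant $C$ and, for each $q\ge2$, a partition $\mathcal P_q$ of $\Omega$ into $q$ intervals, such that the following holds for every sequence of graphons $\Gamma$.*

*(a) If $\mathbf{LIM}(\Gamma)$ and $\mathbf{ACC}(\Gamma)$ contain the same step graphons with at most $q$ steps, then $\operatorname{osc}(\Gamma)\le Cq^{-1/19}$.*

*(b) If they contain the same step graphons with steps $\mathcal P_q$, then $\operatorname{osc}(\Gamma)\le Cq^{-1/21}$.*

Letting $q\to\infty$ gives the difficult implication of Theorem 1.1. In part (b), the two sets are compared on a single linear space of dimension $\binom{q+1}2$.

We deduce Theorem 1.2 from a statement about multiway cuts. A *fractional partition* is a finite family of measurable functions $f_i:\Omega\to[0,1]$ with sum $1$. The numbers $\int f_i$ are its *masses*. Write $V[f,g]=\iint V(x,y)f(x)g(y)$. For a probability vector $\mathbf a$, let $\mathcal S_{\mathbf a}(V)$ be the set of matrices $(V[f_i,f_j])_{i,j}$ arising from fractional partitions with masses $\mathbf a$. Set
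$$\eta_q(U,W)=\sup_{\mathbf a}\ d_1^{\rm Hf}\big(\mathcal S_{\mathbf a}(U),\mathcal S_{\mathbf a}(W)\big).$$
Here $\mathbf a$ ranges over probability vectors of length at most $q$, and $d_1^{\rm Hf}$ is the Hausdorff distance for the entrywise $\ell_1$-norm.

**Theorem 1.3.** *There is an absolute constant $C$ such that, whenever $0<\eta\le\frac12$ and $\eta_q(U,W)\le\eta$,*
$$\delta_\square(U,W)\le C\Big(q^{-1/19}+\frac1{\sqrt{\log(1/\eta)}}\Big).$$

Both terms are needed. In particular, no bounded number of steps characterizes convergence.

**Theorem 1.4.**

*(a) For each $q\ge2$ there are graphons with $\eta_q(U,W)=0$ and $\delta_\square(U,W)\ge1/(24q)$. The sequence $U,W,U,W,\dots$ satisfies the hypotheses of both parts of Theorem 1.2.*

*(b) For each sufficiently large integer $d$ there are graphons with $\delta_\square(U,W)\ge10^{-3}d^{-1/2}$ and $\eta_q(U,W)\le e^{-d/60}$ for all $q\le e^{d/20}$.*

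The closest earlier work is by Borgs, Chayes, Lovász, Sós and Vesztergombi [2]. They proved that cut distance convergence is equivalent to convergence of the sets of multiway cuts for all $q$. The link with Theorem 1.1 is made in [6, Section 7]. The argument of [2] is quantitative, but it passes through weak regular partitions. For error $\varepsilon$ these may need $2^{\Omega(\varepsilon^{-2})}$ classes, as Conlon and Fox [3] showed, so this route cannot give an error below order $(\log q)^{-1/2}$.

Later results extend the equivalence to $L^p$ graphons [1], s-graphons [5] and probability graphons [13], and again use all $q$. We know of no earlier bound that is polynomial in $q$.

Our proof does not build a whole regular partition. The Frieze–Kannan refinement procedure [7] has exponentially many classes, but only polynomial depth. We follow polynomially many random branches of it, and leave each class unrefined once no branch enters it.

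The difficulty is that a partition with the same cut matrix might place the tiny classes at the ends of the branches in an atypical part of the graphon. To exclude this, we make every split the solution of an extremal problem. The branches can then be reconstructed from one point in each final class and a little extra information, which forces these points to be nearly uniform. The extra information comes from Maurey's sampling method [11]. The final coupling uses the conditioning argument of Montanari [10] and Raghavendra and Tan [12].

## 2. Preliminaries

### 2.1. General notation

Implicit constants are absolute, and $\log$ is the natural logarithm. For a function $f$ on $\Omega$, we write $\|f\|$ for its $L^1$-norm. The total variation distance is $d_{\rm TV}$. We fix Borel representatives of all functions.

### 2.2. Graphon basics

The *envelope* $\langle V\rangle$ is the weak* closure of the set of versions of $V$. It is closed under averaging over the rectangles of a finite partition [6, Lemma 4.2].

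**Fact 2.1.** *Let $V$ be a graphon.*

*(a) For a fixed index set, the pairs (masses, matrix) of fractional partitions form a compact set.*

*(b) For $\mathbf a,\mathbf b$ of equal length, $d_1^{\rm Hf}(\mathcal S_{\mathbf a}(V),\mathcal S_{\mathbf b}(V))\le2\|\mathbf a-\mathbf b\|_1$.*

*(c) A step graphon $Z$ with steps $P_i$ of measures $\mathbf a$ lies in $\langle V\rangle$ if and only if $(\int_{P_i\times P_j}Z)_{i,j}\in\mathcal S_{\mathbf a}(V)$.*

*Proof.* Since $V$ is a compact operator on $L^2$, the form $V[f,g]$ is jointly weak* continuous on bounded sets. This gives (a).

For (b), scale down the classes that are too heavy and distribute the removed part among the others. The total $L^1$-change is $\|\mathbf a-\mathbf b\|_1$, and the matrix changes by at most twice this.

Every fractional partition is a weak* limit of ordinary partitions with the same masses. Hence $\mathcal S_{\mathbf a}(V)$ is the closure of the set of matrices $(\int_{P_i\times P_j}V^\varphi)_{i,j}$. Now (c) follows because $\langle V\rangle$ is closed under limits and averaging. ∎

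For graphons $U,W$, put $\Delta((x,x'),(y,y'))=W(x,y)-U(x',y')$. For a probability measure $\pi$ on $\Omega^2$, let $\|\Delta\|_{\square,\pi}$ be the cut norm of $\Delta$ over $(\Omega^2,\pi)$. Then $\delta_\square(U,W)$ is the infimum of $\|\Delta\|_{\square,\pi}$ over all couplings $\pi$ of $\nu$ with itself [8, Theorem 6.9].

An arbitrary $\pi$ with marginals $\pi_1,\pi_2$ is within total variation distance $d_{\rm TV}(\pi_1,\nu)+d_{\rm TV}(\pi_2,\nu)$ of such a coupling, as one sees by gluing maximal couplings to it. Therefore
$$\delta_\square(U,W)\le\|\Delta\|_{\square,\pi}+4d_{\rm TV}(\pi_1,\nu)+4d_{\rm TV}(\pi_2,\nu).\tag{2.1}$$

### 2.3. Auxiliary results about entropy

We write $H$, $I$ and $\mathrm{KL}$ for entropy, mutual information and relative entropy. Besides the chain rule and data processing, we use the following standard facts; see [4].

- **(E1)** $\mathbf E\,\mathrm{KL}(\operatorname{Law}(Z\mid Y)\,\|\,\mu)=\mathrm{KL}(Z\|\mu)+I(Z;Y)$. In particular, $I(Z;Y)\le\log K$ if the conditional densities with respect to a probability measure $\mu$ are at most $K$.
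- **(E2)** Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals.
- **(E3)** (Pinsker) $d_{\rm TV}\le\sqrt{\mathrm{KL}}$.
- **(E4)** (Fano) If $Z$ takes at most $N$ values and can be guessed from $Y$ with error probability at most $\alpha\le\frac12$, then $H(Z\mid Y)=O(\alpha\log(N/\alpha))$.

## 3. A random tree of partitions

In Sections 3–5, $k$ is a sufficiently large integer and $U,W$ satisfy
$$\eta_{k^{19}}(U,W)\le2^{-1000k^2}.\tag{3.1}$$
Our aim is to prove that $\delta_\square(U,W)=O(1/k)$. Set
$$\ell=\lfloor\tfrac18\log_2k\rfloor,\qquad L=\lceil k^2/\ell\rceil,\qquad m=k^{16}\ell^6,\qquad n=k^4\ell,$$
$$\gamma=\frac1{2nk^2},\qquad \beta=k^{-6},\qquad \lambda=k^{-30}.$$
Note that $L\log(1/\beta)=O(k^2)$ and $2^{-1000k^2}\le\lambda^{4L}$.

A *colour* is a vector $u\in\{-1,1\}^\ell$. For two colours, let $J(u,u')=\frac1k\sum_ju_ju'_j$. A *tag* is an ordered pair of colours. The tag $(u,u)$ is *pure* and is identified with $u$; all other tags are *mixed*. A *letter* consists of a *left tag* and a *right tag*. The set $\Sigma$ of letters has size $16^\ell\le\sqrt k$.

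### 3.1. Configurations

We shall move $m$ particles down the tree of words over $\Sigma$. At time $t$, particle $i$ sits at a word $a_t(i)$ of length $t$. Let $A_t$ be the set of occupied words, and let $w_a$ be the fraction of particles at $a\in A_t$.

The process, defined in Section 3.2, records numbers $p_a$, numbers $d_{ab}=d_{ba}\in[0,1]$, and vectors $\tau_t,\tau'_t\in[0,k^{-2}]^\ell$. Initially all particles sit at the empty word, with $p_\emptyset=1$ and $d_{\emptyset\emptyset}=\int W$.

For $t<L$, let $\mathcal T_t$ be the tree formed by the empty word and the words $ac$ with $a\in A_0\cup\dots\cup A_t$ and $c\in\Sigma$. It has at most $mL|\Sigma|\le k^{19}$ leaves. Given a fractional partition $\mathbf f$ indexed by the leaves, define $f_a$ for an inner node $a$ by summing over the leaves below $a$. Put $\mu_a=f_a/\|f_a\|$ when $\|f_a\|>0$.

A *configuration of order $t$* is a pair $X=(V,\mathbf f)$ in which $V\in\{U,W\}$, $\mathbf f$ is such a fractional partition, and
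$$\|f_a\|\ge p_a/2\qquad\text{for all }a\in A_0\cup\dots\cup A_t .$$
By merging leaves, $X$ restricts to a configuration of each lower order.

For $r\le t$, the *left experiment at level $r$* in $X$ runs as follows.

1. Choose $a\in A_r$ with probability $w_a$.
2. Choose $(x,c)\in\Omega\times\Sigma$ with density $f_{ac}(x)/\|f_a\|$.
3. Let $u$ be one of the two entries of the left tag of $c$, chosen by a fair coin.

The *right experiment* is independent of it and produces $b,y,c',u'$ in the same way, using the right tag of $c'$. Define
$$\begin{aligned}
R_r(X)&=\mathbf E\big[2J(u,u')(V(x,y)-d_{ab})-J(u,u')^2\big],\\
B_r(X)&=\mathbf P(\text{the left tag of $c$ is mixed})+\mathbf P(\text{the right tag of $c'$ is mixed}),\\
G_r(X)&=R_r(X)-\mathbf E[\tau_r\cdot u+\tau_r'\cdot u']+\gamma B_r(X).
\end{aligned}$$
Thus $R_r$ is the decrease in mean square error when $V$ is approximated by $d_{ab}+J$ instead of $d_{ab}$. Both $R_r$ and $G_r$ are expectations of quantities bounded by $1$ in absolute value.

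Next, define penalties for leaving the recorded values. Put $\Pi_0=0$, and for $r\ge1$ put
$$\Pi_r(X)=\max_{a\in A_{r-1}}\frac1{p_a}\sum_{c\in\Sigma}\big|\|f_{ac}\|-p_{ac}\big|+\max_{a,b\in A_r}\big|V[\mu_a,\mu_b]-d_{ab}\big|.$$
Finally, let
$$F_t(X)=\sum_{r=0}^t\lambda^{2r}\big(\lambda G_r(X)-\Pi_r(X)\big).$$
By Fact 2.1(a), $F_t$ attains a maximum $\Phi_t$ over the configurations of order $t$. We stress that the maximum is taken over both graphons. We shall often use that $\Pi_r$ depends only on the functions $f_a$ for words of length at most $r$, and $G_r$ only on those for words of length at most $r+1$.

### 3.2. The process

Suppose that the process has reached time $t<L$.

**Lemma 3.1.** *There are $\tau_t,\tau_t'\in[0,k^{-2}]^\ell$ and a maximizer $X_t$ of $F_t$ with $B_t(X_t)\le4k^{-4}$.*

*Proof.* Regard $\Phi_t$ as a function $\Phi(\tau,\tau')$. For each $(\tau,\tau')\in\{2\gamma,4\gamma,\dots,2n\gamma\}^{2\ell}$ fix a maximizer $X$. Let $B^j$ be the probability, in its left experiment at level $t$, that the two entries of the left tag differ in coordinate $j$.

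Obtain $X^\pm$ from $X$ by replacing each such left tag at this level by the entry whose $j$-th coordinate is $\pm1$. The law of $(a,x,u)$ in $X$ is the average of its laws in $X^+$ and $X^-$. The right tags are unchanged. Passing to $X^\pm$ changes $\mathbf Eu_j$ by $\pm B^j$ and decreases $B_t$ by $B^j$.

Test $X^+$ at $\tau-2\gamma e_j$ and $X^-$ at $\tau+2\gamma e_j$, where $e_j$ is the $j$-th unit vector. This gives
$$\Phi(\tau-2\gamma e_j,\tau')+\Phi(\tau+2\gamma e_j,\tau')-2\Phi(\tau,\tau')\ge\lambda^{2t+1}(4\gamma B^j-2\gamma B^j).$$
The function $\Phi$ is $\lambda^{2t+1}$-Lipschitz in $\tau_j$. Summing over the $n$ values of $\tau_j$, the left side telescopes, and we get $\sum_{\tau_j}B^j\le2$. So $B^j$ has average at most $2/n$ over the grid.

The same holds for the right tags. Hence the average of $B_t$ is at most $4\ell/n=4k^{-4}$. ∎

One step of the process is now the following.

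1. Choose $\tau_t,\tau'_t$ and $X_t=(V,\mathbf f)$ as in Lemma 3.1.
2. Record $p_{ac}=\|f_{ac}\|$ for $a\in A_t$ and $c\in\Sigma$.
3. Move the particles independently. A particle at $a$ moves to one of the words $ac$ with $p_{ac}\ge\beta p_a$, with probability proportional to $p_{ac}$.
4. Record $d_{ab}=V[\mu_a,\mu_b]$ for $a,b\in A_{t+1}$.

An admissible move exists, since $\sum_cp_{ac}\ge p_a/2$. Every occupied word $a$ of length $t$ has $p_a\ge\beta^t$. We make all non-random choices by a fixed rule that depends only on the multiset of current positions; this multiset determines the earlier ones. The particles are therefore exchangeable.

Placing each $f_a$, $a\in A_{t+1}$, in a single child extends $X_t$ to a configuration of order $t+1$ with $\Pi_{t+1}=0$. So configurations of order $t+1$ exist, and
$$\Phi_{t+1}\ge\Phi_t-\lambda^{2t+3}.\tag{3.2}$$

### 3.3. Nearly optimal configurations

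A configuration $X$ of order $t$ is *nearly optimal* if $F_t(X)\ge\Phi_t-\lambda^{3L}$.

**Lemma 3.2.** *Let $X$ be nearly optimal of order $t$, and let $r\le t$. Then $\Pi_r(X)\le3\lambda$. For all $a,b\in A_r$,*
$$\big|\|f_a\|-p_a\big|\le\beta p_a,\qquad\big|V[\mu_a,\mu_b]-d_{ab}\big|\le3\lambda .$$

*Proof.* The case $r=0$ follows from (3.1). For $r\ge1$, put $S=\sum_{j=r}^t\lambda^{2j+1}$. By (3.2), $\Phi_t\ge\Phi_{r-1}-S$. On the other hand,
$$F_t(X)\le\Phi_{r-1}-\lambda^{2r}\Pi_r(X)+S .$$
Thus $\lambda^{2r}\Pi_r(X)\le2S+\lambda^{3L}\le3\lambda^{2r+1}$. The two estimates follow, because the parent $a^-$ of $a$ has $p_{a^-}\le p_a/\beta$, and $3\lambda\le\beta^2$. ∎

Apply the lemma to $X_t$. The children excluded in step 3 have total mass at most $|\Sigma|\beta p_a$, so we obtain two properties of the moves.

- **(M1)** The probability of moving from $a$ to $ac$ is at most $e^{k^{-5}}p_{ac}/p_a$.
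- **(M2)** The law of the move is within total variation distance $k^{-5}$ of the law $(\|f_{ac}\|/\|f_a\|)_c$ given by $X_t$.

**Lemma 3.3.** *There is a non-random $T<L$ with $\mathbf E\,R_T(X_T)\le2\ell/k^2$.*

*Proof.* Let $\mathcal E_t=m^{-2}\sum_{i\ne j}d_{a_t(i)a_t(j)}^2\in[0,1]$. Condition on the state at time $t$, and then on the words $a,b$ in the two experiments of $X_t$ at level $t$. Put $\hat d=V[\mu_{ac},\mu_{bc'}]$.

Given $c,c'$, the colours are independent of $x,y$. So the conditional value of the expectation defining $R_t$ is
$$\mathbf E[2J(\hat d-d_{ab})-J^2]\le\mathbf E(\hat d-d_{ab})^2\le\mathbf E\hat d^{\,2}-d_{ab}^2+6\lambda .$$
The last step uses $\mathbf E\hat d=V[\mu_a,\mu_b]$ and Lemma 3.2.

Distinct particles move independently. By (M2), the conditional expectation of $\mathcal E_{t+1}-\mathcal E_t$ is therefore at least $R_t(X_t)-6\lambda-2k^{-5}-1/m$. Summing over $t<L$ gives a $T$ with $\mathbf ER_T(X_T)\le1/L+3k^{-5}$. ∎

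We stop at this time $T$. Let $\omega=(a_T(i))_{i\le m}$; it determines the whole history.

The partition in $X_T$ has at most $k^{19}$ classes. By (3.1), the other graphon has a fractional partition with the same masses whose matrix differs by at most $\lambda^{4L}$ in $\ell_1$. We choose one by a fixed rule, as before.

Occupied words have mass at least $\beta^L/2$. So each of $R_r,G_r,\Pi_r$ changes by at most $4\lambda^{4L}\beta^{-2L}$ under this replacement. We thus obtain two **nearly optimal** configurations $X^W$ and $X^U$ of order $T$, one in each graphon. They have equal masses, and for $V\in\{U,W\}$,
$$\mathbf E\,R_T(X^V)\le3\ell/k^2.\tag{3.3}$$

**Lemma 3.4.** *Fix $\omega$ and $V\in\{U,W\}$, and consider the two experiments of $X=X^V$ at level $T$. For all measurable $h,h'$ with values in $[-1,1]$,*
$$\Big|\mathbf E\big[h(a,x,u)\,h'(b,y,u')\,\big(V(x,y)-d_{ab}-J(u,u')\big)\big]\Big|\le\frac k{2\ell}R_T(X)+\frac5k .$$

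*Proof.* Write $Z=V(x,y)-d_{ab}-J(u,u')$, so that $R_T(X)=\mathbf E[(V-d_{ab})^2-Z^2]$. Fix $j\le\ell$. Replace $u_j$ by a random sign with conditional mean $h(a,x,u)$. Independently, replace $u'_j$ by a random sign with conditional mean $h'(b,y,u')$.

The new laws of $(a,x,u)$ and $(b,y,u')$ arise from a configuration $\tilde X$ with the same functions $f_a$, $a\in A_T$. To see this, split each $f_a(x)$ among letters with pure tags according to the product of the two new conditional laws of the colours.

Near optimality gives $G_T(\tilde X)\le G_T(X)+\lambda$. The terms with $\tau_T,\tau_T'$ change by at most $4k^{-2}$ in total, and the term $\gamma B_T$ by at most $2\gamma$. Hence
$$5k^{-2}\ge R_T(\tilde X)-R_T(X)\ge\tfrac2k\,\mathbf E[(hh'-u_ju_j')Z]-4k^{-2}.$$
Averaging over $j$ gives $\mathbf E[hh'Z]\le\frac k\ell\mathbf E[JZ]+\frac5k$. Moreover, $2\mathbf E[JZ]=R_T(X)-\mathbf EJ^2\le R_T(X)$. Replacing $h$ by $-h$ gives the absolute value. ∎

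## 4. The particles are nearly uniform

Fix $V\in\{U,W\}$ and write $X=X^V=(V,\mathbf f)$. Recall that $X$ depends on all of $\omega$.

For $t<T$ and $a\in A_t$, the *left score* of a colour $u$ at a point $x$ is $\sigma_a(x,u)=\psi_t(x,u)-\theta_a(u)$, where
$$\psi_t(x,u)=\mathbf E[2J(u,u')V(x,y)],\qquad\theta_a(u)=\mathbf E[2J(u,u')d_{ab}+J(u,u')^2]+\tau_t\cdot u .$$
The expectations are over the right experiment of $X$ at level $t$.

A pair $(x,c)$ is *left-misplaced* at $a$ if the left tag of $c$ is a pure tag $u$, and some colour $v\ne u$ has $\sigma_a(x,v)\ge\sigma_a(x,u)-\gamma$. Right scores and right-misplaced pairs are defined symmetrically.

**Lemma 4.1.** *For $t<T$ and $a\in A_t$,*
$$\sum_c\int f_{ac}(x)\,\mathbf 1[(x,c)\text{ is left-misplaced at }a]\,dx<\beta^{L+1}.$$
*The same holds for right-misplaced pairs.*

*Proof.* Suppose not, and put $\delta=\beta^{L+1}$. From the leaves below the words $ac$, remove misplaced portions of total mass $\delta$. A portion at $x$ with left tag $u$ and witnessing colour $v$ is moved, at the same point $x$, to any leaf below $a\tilde c$. Here $\tilde c$ has left tag $(u,v)$ and the same right tag as $c$.

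Every occupied word $b$ has $\delta\le\beta^2p_b$. By Lemma 3.2, the result is again a configuration. The terms $G_r$ with $r<t$ and $\Pi_r$ with $r\le t$ do not change.

The right tags at level $t$ are unchanged. Each unit of moved mass therefore increases $G_t$ by
$$\frac{w_a}{\|f_a\|}\Big(\frac{\sigma_a(x,v)-\sigma_a(x,u)}2+\gamma\Big)\ge\frac\gamma{4mp_a}.$$

For $r>t$, only words below $a$ are affected. An occupied word of length $r$ below $a$ has mass at least $\frac12\beta^{r-t}p_a$. Thus $G_r$ and $\Pi_r$ change by $O(\delta\beta^{t-r}/p_a)$. Altogether $F_T$ increases by at least
$$\lambda^{2t+1}\frac\delta{p_a}\Big(\frac\gamma{4m}-O\Big(\frac\lambda\beta\Big)\Big)\ge\lambda^{2t+2}\delta>\lambda^{3L},$$
since $\gamma/m=1/(2k^{22}\ell^7)$ and $\lambda/\beta=k^{-24}$. This contradicts near optimality. ∎

**Proposition 4.2.** *Given $\omega$, choose independent points $x_i$ with densities $\mu_{a_T(i)}$ from $X$. Then $\mathbf x=(x_1,\dots,x_m)$ satisfies*
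$$\mathrm{KL}(\mathbf x\,\|\,\nu^{\otimes m})=O(m/k^2).$$

*Proof.* By (M1), each value of $\omega$ has probability at most $\prod_ie^{Tk^{-5}}p_{a_T(i)}$. By Lemma 3.2, $\mu_{a_T(i)}\le1/((1-\beta)p_{a_T(i)})$. So the joint density $\varrho$ of $(\omega,\mathbf x)$, with respect to the counting measure times $\nu^{\otimes m}$, is at most $e^{m/k^2}$. Consequently,
$$\mathrm{KL}(\mathbf x\|\nu^{\otimes m})=\mathbf E\log\varrho(\omega,\mathbf x)+H(\omega\mid\mathbf x)\le m/k^2+H(\omega\mid\mathbf x).\tag{4.1}$$
We bound the last term by reconstructing $\omega$ from $\mathbf x$ and some extra information.

Let $s=k^{10}\ell^6$. Given $\omega$, and independently of $\mathbf x$, run each of the two experiments of $X$ independently $s$ times at each level $t<T$. Let $\Xi$ be the list of the resulting points and colours.

Each entry of $\Xi$ has conditional density at most $2^{\ell+1}\beta^{-L}$ with respect to $\nu$ times the uniform measure on colours. By conditional independence and (E1),
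$$I(\omega;\Xi\mid\mathbf x)\le I(\omega;\Xi)=O(Lsk^2)=O(m/k^2).\tag{4.2}$$

Suppose that we know $\mathbf x$, $\Xi$ and all positions at time $t<T$. We guess the next letter $c$ of particle $i$, which sits at $a=a_t(i)$, by estimating its scores.

Estimate $\psi_t(x_i,u)$ by the empirical mean over the $s$ right samples at level $t$. Given $\omega$ and $x_i$, the summands are independent and bounded by $2\ell/k$. By Hoeffding's inequality, the error exceeds $\gamma/3$ with probability at most $2e^{-\ell^2/288}$.

Estimate $\theta_a(u)$ by the value obtained from $X_t$ in place of $X$. This value is known at time $t$. The quantity $\theta_a(u)$ depends on the configuration only through the ratios $\|f_{bc}\|/\|f_b\|$ with $b\in A_t$. Since $\Pi_{t+1}(X)\le3\lambda$, the error is $O(\lambda)$.

Do the same for the right scores. With probability at least $1-k^{-5}$, all $2\cdot2^\ell$ scores are then estimated with error less than $\gamma/2$. On each side, we guess the pure tag with the highest estimated score.

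If the estimates are this accurate, the guess can fail in only two ways.

- The letter $c$ has a mixed tag. By Lemma 3.1, (M2) and exchangeability, this has probability at most $4k^{-4}+k^{-5}$.
- The pair $(x_i,c)$ is misplaced at $a$. Given $\omega$, the density of $x_i$ is at most $2\beta^{-T}f_{ac}$. By Lemma 4.1, this has probability at most $4\beta^2$.

The guess is thus wrong with probability at most $5k^{-4}$. The chain rule and (E4) give
$$H(\omega\mid\mathbf x,\Xi)\le mL\cdot O(k^{-4}\log k)=O(m/k^2).$$
Together with (4.1) and (4.2), this proves the proposition. ∎

## 5. Proof of Theorem 1.3

We use the particles to construct a measure $\pi$ for (2.1).

Given $\omega$, do the following independently for each particle $i$, writing $a=a_T(i)$. Choose a letter $c_i$ with probability $\|f_{ac_i}\|/\|f_a\|$, which is the same in $X^W$ and $X^U$. Then choose $x_i$ with density $\mu_{ac_i}$ from $X^W$, and independently $x_i'$ with density $\mu_{ac_i}$ from $X^U$.

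The pairs $z_i=(x_i,x_i')$ are exchangeable. Proposition 4.2 applies to both $(x_i)_i$ and $(x'_i)_i$. Also, by (E1),
$$I(\omega;z_i)\le I(\omega,c_i;z_i)\le2\,\mathbf E\log\frac1{\|f_{a_T(i)c_i}\|}\le2\log(2\beta^{-L}|\Sigma|)\le k^3 .$$

The chain rule and conditional independence given $\omega$ yield
$$\sum_{r=0}^{k^5-1}I(z_m;z_{r+1}\mid z_1,\dots,z_r)\le I(z_m;\omega)\le k^3 .$$
Fix $r<k^5$ for which the summand is at most $k^{-2}$. Put $Y=(z_1,\dots,z_r)$, and let $\pi$ be the conditional law of $z_m$ given $Y$. By exchangeability and (E3), for distinct $i,j>r$,
$$\mathbf E\,d_{\rm TV}\big(\operatorname{Law}(z_i,z_j\mid Y),\pi\otimes\pi\big)\le1/k.\tag{5.1}$$

**Claim A.** *$\mathbf E\,d_{\rm TV}(\pi_1,\nu)$ and $\mathbf E\,d_{\rm TV}(\pi_2,\nu)$ are $O(1/k)$.*

*Proof.* Let $\mathbf x_{>r}=(x_i)_{i>r}$. Conditional independence gives $I(\mathbf x_{>r};Y)\le I(\omega;Y)\le rk^3\le k^8$. By (E1), (E2) and Proposition 4.2,
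$$(m-r)\,\mathbf E\,\mathrm{KL}(\pi_1\|\nu)\le\mathrm{KL}(\mathbf x_{>r}\|\nu^{\otimes(m-r)})+k^8=O(m/k^2).$$
Now apply (E3). The second marginal is treated in the same way. ∎

**Claim B.** *$\mathbf E\|\Delta\|_{\square,\pi}=O(1/k)$.*

*Proof.* Choose a sign $\varsigma$ and sets $S,S'\subseteq\Omega^2$, depending on $Y$, such that
$$\varsigma\int_{S\times S'}\Delta\,d(\pi\otimes\pi)\ge\|\Delta\|_{\square,\pi}-1/k .$$
The choice can be made measurable by taking the sets from a countable generating algebra. By (5.1), for distinct $i,j>r$,
$$\mathbf E\|\Delta\|_{\square,\pi}\le\mathbf E\big[\varsigma\mathbf 1_S(z_i)\mathbf 1_{S'}(z_j)\Delta(z_i,z_j)\big]+3/k.\tag{5.2}$$

Condition on $(\omega,Y)$. Then $z_i,z_j$ are independent, and the conditional expectation has the form $K(a_T(i),a_T(j))$ with $|K|\le1$. Its average over distinct $i,j>r$ differs from $\sum_{a,b}w_aw_bK(a,b)$ by $O(k^5/m)$. The latter sum equals
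$$\varsigma\,\mathbf E\big[\mathbf 1_S(x,x')\mathbf 1_{S'}(y,y')\big(W(x,y)-U(x',y')\big)\big],$$
where $(a,c,x,x')$ and $(b,c',y,y')$ are generated independently as above, with $a$ and $b$ distributed according to $w$.

Draw $u$ from the left tag of $c$ and $u'$ from the right tag of $c'$. Subtract $d_{ab}+J(u,u')$ from both $W(x,y)$ and $U(x',y')$. The triples $(a,x,u)$ and $(b,y,u')$ are the outcomes of the two experiments of $X^W$ at level $T$. Conditioning on them turns the two indicators into functions $h(a,x,u)$ and $h'(b,y,u')$ with values in $[0,1]$.

So Lemma 3.4 bounds the term containing $W$, and in the same way the term containing $U$. We get
$$\sum_{a,b}w_aw_bK(a,b)\le\frac k{2\ell}\big(R_T(X^W)+R_T(X^U)\big)+\frac{10}k .$$
Take expectations and use (3.3) and (5.2). ∎

The two claims and (2.1) show that (3.1) implies $\delta_\square(U,W)=O(1/k)$. To obtain Theorem 1.3, take
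$$k=\Big\lfloor\min\Big\{q^{1/19},\ \sqrt{\log_2(1/\eta)/1000}\Big\}\Big\rfloor .$$
If this $k$ is not sufficiently large, the theorem holds by increasing $C$. ∎

## 6. Proof of Theorem 1.2

The space of graphons is compact in the cut distance [9]. So $\operatorname{osc}(\Gamma)=\delta_\square(U,W)$ for two cut distance accumulation points $U,W$ of $\Gamma$.

Each such accumulation point $V$ satisfies
$$\mathbf{LIM}(\Gamma)\subseteq\langle V\rangle\subseteq\mathbf{ACC}(\Gamma).$$
Indeed, some versions along a subsequence converge to $V$ in the cut norm. Applying the same bijection to such a version and to $V$ preserves their cut norm distance, so the two resulting sequences have the same weak* limits.

Suppose that $\mathbf{LIM}(\Gamma)$ and $\mathbf{ACC}(\Gamma)$ contain the same step graphons with steps $\mathcal P$. Then so do $\langle U\rangle$ and $\langle W\rangle$. By Fact 2.1(c), $\mathcal S_{\mathbf a}(U)=\mathcal S_{\mathbf a}(W)$, where $\mathbf a$ lists the measures of the steps. In part (a) this gives $\eta_q(U,W)=0$, and Theorem 1.3 applies with $\eta\to0$.

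For part (b), we may assume that $q$ is large. Put $k=\lfloor(q/2)^{1/21}\rfloor$ and $q_0=k^{19}$. For each $j=1,\dots,k^2$, let $\mathcal P_q$ have $q_0$ intervals of length $2^{-j}/q_0$. Divide the remaining interval, of length $2^{-k^2}$, into enough pieces to reach $q$ intervals in total.

Let $\mathbf b$ be a probability vector of length at most $q_0$, viewed as a list of bin capacities. Pack the intervals into the bins in order of increasing $j$. When an interval of length $2^{-j}/q_0$ is to be placed, the total free capacity is at least $2^{-j}$, so it fits into some bin. Put the final pieces anywhere. The resulting loads $\mathbf b'$ satisfy $\|\mathbf b-\mathbf b'\|_1\le2\cdot2^{-k^2}$.

A fractional partition with masses $\mathbf b'$ can be split proportionally into one with masses $\mathbf a$. Therefore $\mathcal S_{\mathbf a}(U)=\mathcal S_{\mathbf a}(W)$ implies $\mathcal S_{\mathbf b'}(U)=\mathcal S_{\mathbf b'}(W)$. By Fact 2.1(b), $\eta_{q_0}(U,W)\le8\cdot2^{-k^2}$. Theorem 1.3 now gives $\delta_\square(U,W)=O(1/k)$. ∎

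## 7. Proof of Theorem 1.4

We define the examples on other probability spaces. Pulling them back to $\Omega$ changes neither $\delta_\square$ nor the sets $\mathcal S_{\mathbf a}$.

### 7.1. The number of steps

Take the unit sphere in $\mathbb R^q$ with the uniform measure. Let $P$ be the orthogonal projection that sets the last coordinate to zero, and define
$$W(x,y)=\tfrac12(1+x\cdot y),\qquad U(x,y)=\tfrac12(1+Px\cdot Py).$$

For a fractional partition with at most $q$ classes and masses $a_i$, put $v_i=\int xf_i(x)$. Its matrices in $W$ and $U$ have entries $\frac12(a_ia_j+v_i\cdot v_j)$ and $\frac12(a_ia_j+Pv_i\cdot Pv_j)$, respectively.

Since $\sum_iv_i=0$, a rotation moves all $v_i$ into the range of $P$. Hence $\mathcal S_{\mathbf a}(W)\subseteq\mathcal S_{\mathbf a}(U)$. Averaging each $f_i$ with its reflection in the last coordinate replaces $v_i$ by $Pv_i$, which gives the reverse inclusion. So $\eta_q(U,W)=0$.

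Let $\pi$ be any coupling. The map $u\mapsto\int\operatorname{sign}(u\cdot x)Px'\,d\pi(x,x')$ is odd and continuous from the sphere to $\mathbb R^{q-1}$. By the Borsuk–Ulam theorem it has a zero $u$. For $h(x,x')=\operatorname{sign}(u\cdot x)$, Hölder's inequality gives
$$4\|\Delta\|_{\square,\pi}\ge\Delta[h,h]=\tfrac12(\mathbf E|x_1|)^2\ge\frac{(\mathbf Ex_1^2)^3}{2\,\mathbf Ex_1^4}\ge\frac1{6q}.$$

For the alternating sequence, $\mathbf{LIM}=\langle U\rangle\cap\langle W\rangle$ and $\mathbf{ACC}=\langle U\rangle\cup\langle W\rangle$. By Fact 2.1(c), these sets contain the same step graphons with at most $q$ steps. This proves (a).

### 7.2. The precision

The following example is in the spirit of the hypercube construction in [3]. Let $\mu$ be a probability measure on $\{-1,1\}^d$. On $[d]\sqcup\{-1,1\}^d$, give each $i\in[d]$ mass $1/(2d)$, and give the cube the measure $\mu/2$. Define
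$$V_\mu(i,y)=V_\mu(y,i)=\tfrac12(1+y_i),$$
and let $V_\mu=\frac12$ elsewhere.

Let $W$ correspond to the uniform measure. Let $U$ correspond to the empirical measure of $N=\lceil e^{d/10}\rceil$ independent uniform points. It suffices to treat $q=\lfloor\sqrt N\rfloor$.

Write $\tilde y=(1,y)$. As $(f_j)$ ranges over the fractional $q$-partitions of the cube, the arrays $(\int f_j\tilde y\,d\mu)_{j\le q}$ form a compact convex set $Z_\mu$. Its support function is $\theta\mapsto\int\max_j\theta_j\cdot\tilde y\,d\mu$.

For $\theta\in[-1,1]^{q(d+1)}$, the integrand is bounded by $d+1$ and is $(d+1)$-Lipschitz in the maximum norm. Apply Hoeffding's inequality on a grid of mesh $1/N$. It shows that for some sample the two support functions differ by at most $2N^{-1/5}$ for all these $\theta$. Fix such a sample. The two sets $Z_\mu$ are then within Hausdorff distance $2N^{-1/5}$ in $\ell_1$.

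Given a fractional partition of one graphon, keep it on $[d]$, and replace it on the cube by a partition for the other measure with a nearby array. The masses and the matrix change by $O(N^{-1/5})$ in $\ell_1$. By Fact 2.1(b), $\eta_q(U,W)=O(N^{-1/5})\le e^{-d/60}$.

To bound the cut distance, fix a coupling and regard $M=2W-1$ and $M'=2U-1$ as kernels on the coupling space. The kernel $M'$ has at most $N+d$ distinct rows. For such a row $g$, let $g_i\in[-1,1]$ be its mean over the points whose $W$-coordinate is $i\in[d]$.

A row of $M$ with $W$-coordinate $y$ is at $L^1$-distance at least $\frac1{2d}\sum_i(1-y_ig_i)$ from $g$. By Hoeffding's inequality, this is below $\frac14$ for at most an $e^{-d/8}$ fraction of all $y$. As $(N+d)e^{-d/8}\le\frac12$, we get $\|M-M'\|_1\ge\frac1{16}$. Both kernels are integer-valued and have the same $L^2$-norm, so
$$\int(M-M')M=\tfrac12\|M-M'\|_2^2\ge\tfrac1{32}.$$

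For uniform $\xi\in\{-1,1\}^d$ we have $y_i=\kappa^{-1}\mathbf E[\xi_i\operatorname{sign}(\xi\cdot y)]$, where $\kappa=\mathbf E|\sum_j\xi_j|/d\ge(3d)^{-1/2}$. Thus $M$ is $2\kappa^{-1}$ times an average of products of two one-variable functions bounded by $1$. It follows that
$$\tfrac1{32}\le8\kappa^{-1}\|M-M'\|_\square=16\kappa^{-1}\|\Delta\|_{\square,\pi}.$$
Hence $\delta_\square(U,W)\ge10^{-3}d^{-1/2}$, which proves (b). ∎

## 8. Conclusion

To control the cut distance up to $\varepsilon$, it is enough to compare $\mathbf{LIM}$ and $\mathbf{ACC}$ on step graphons with $\varepsilon^{-O(1)}$ steps, and polynomially many steps are necessary. For multiway cuts with this many classes, the required precision is $2^{-\Theta(\varepsilon^{-2})}$.

We have not determined the best exponent of $q$ in Theorem 1.2(a). Our results place it between $1/19$ and $1$. The proof also needs classes of exponentially small measure, and we do not know whether $\mathcal P_q$ can be replaced by a partition into equal intervals while keeping a polynomial bound.

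## References

1. C. Borgs, J. T. Chayes, H. Cohn, Y. Zhao, An $L^p$ theory of sparse graph convergence II: LD convergence, quotients and right convergence, *Ann. Probab.* 46 (2018), 337–396.
2. C. Borgs, J. T. Chayes, L. Lovász, V. T. Sós, K. Vesztergombi, Convergent sequences of dense graphs II. Multiway cuts and statistical physics, *Ann. of Math.* 176 (2012), 151–219.
3. D. Conlon, J. Fox, Bounds for graph regularity and removal lemmas, *Geom. Funct. Anal.* 22 (2012).
4. T. M. Cover, J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
5. M. Doležal, Graph limits: an alternative approach to s-graphons, *J. Graph Theory* 99 (2022).
6. M. Doležal, J. Grebík, J. Hladký, I. Rocha, V. Rozhoň, Relating the cut distance and the weak* topology for graphons, arXiv:1806.07368.
7. A. Frieze, R. Kannan, Quick approximation to matrices and applications, *Combinatorica* 19 (1999).
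8. S. Janson, *Graphons, cut norm and distance, couplings and rearrangements*, NYJM Monographs 4, 2013.
9. L. Lovász, B. Szegedy, Szemerédi's lemma for the analyst, *Geom. Funct. Anal.* 17 (2007).
10. A. Montanari, Estimating random variables from random sparse observations, *European Trans. Telecommun.* 19 (2008).
11. G. Pisier, Remarques sur un résultat non publié de B. Maurey, *Séminaire d'Analyse Fonctionnelle*, 1980–1981.
12. P. Raghavendra, N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, *Proc. SODA*, 2012.
13. G. Zucal, Probability graphons: the right convergence point of view, arXiv:2407.05998.
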